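\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathbf m}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\DR}{\operatorname{DR}}
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[KZ equations modulo $p$ and continued fractions]
{Solutions of KZ equations modulo $p$\\ and continued fractions}
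\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\mathfrak{sl}_2$ KZ equations over $\F_p$ on the singular
vectors of weight $n-2r$ in the $n$-th tensor power of the vector
representation. For $r=1$ their solutions are known, but for larger $r$ the
$p$-hypergeometric solutions need not span all solutions. We construct new
polynomial solutions by taking residues along clusters of integration
variables and at infinity before applying the Cartier operator. The sizes of
the clusters are the denominators of the best lower rational approximations
to $h/p$, where $h\equiv-1/\kappa$ and $\kappa$ is the parameter of the
equations. We prove that these solutions span all solutions, for every $r$
and every $\kappa\in\F_p^\times$, when $p$ and $n$ are large enough. If $p$
divides $n-2r+2$, we also count the solutions in a natural quotient of the
space of singular vectors by a closed fermionic formula.
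\end{abstract}

\maketitle

{\small\noindent
{\it Key words\/}: KZ equations, reduction to characteristic $p$, Cartier
operator, Farey fractions, Selberg integral

\noindent
{\it 2020 Mathematics Subject Classification\/}: 13A35 (14F10, 32G34, 33C70)
\par}

{\small\tableofcontents\par}

\section{Introduction}

Over $\C$, the KZ equations are solved by hypergeometric integrals
\cite{SV1}. Over $\F_p$, Schechtman and Varchenko replaced integration by the
Cartier operator and obtained polynomial solutions, now called
$p$-hypergeometric \cite{SV2}. In \cite{V1} Varchenko counted these solutions
in the hyperelliptic case, and found half as many as over $\C$. This leads to
the problem of finding all solutions in characteristic $p$.

The known answers depend on the dimension $r$ of the integrals. For $r=1$ the
$p$-hypergeometric solutions were counted in \cite{V1,SlV}. Varchenko and
Vologodsky proved that, if $p\nmid n$ and such solutions exist, there are no
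others \cite{VV}. For larger $r$, the $p$-hypergeometric solutions were
counted for certain parameters in \cite{V2}. Belkale, Mukhin and Varchenko
showed that they span all solutions for $r=2$, $\kappa=\pm2$, but not for
$r=3$, $\kappa=2$, and asked for a construction of the missing solutions
\cite{BMV}.

In this paper we treat every $r$ and every $\kappa\in\F_p^\times$. We
construct a family of polynomial solutions, the {\it cluster solutions}, and
prove that they span all solutions when the number $n$ of points is large, see
Theorem \ref{thm all}. The prime $p$ has to exceed a bound that depends only
on $r$. For a fixed positive rational $\kappa$ and large $p$, the bound on $n$
does not depend on $p$. In particular, we obtain the solutions asked for in
\cite{BMV} for all large $n$ and $p$.

The answer is governed by the continued fraction of $h/p$, where
$h\equiv-1/\kappa$. The proof lets $h$ run from $1$ to $p-1$. When $h/p$
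passes a fraction $j/k$, clusters of $k$ variables begin to give solutions,
and all larger clusters cease to give independent ones. The second fact is the
main difficulty. It follows from a limit of Selberg's integral.

\smallskip
Section \ref{sec KZ} contains the construction and the main results. In
Section \ref{sec log} we identify the solutions with functionals on the
cohomology of a logarithmic complex. In Section \ref{sec D} we describe how
the corresponding $\D$-module changes with $h$. Section \ref{sec sigma} deals
with a single cluster. In Section \ref{sec dim} we count solutions with no
singular point at infinity, and in Section \ref{sec inf} we restore that point
and prove the main results.

\section{KZ equations}\label{sec KZ}

\subsection{Description of equations}
Fix $r\geq1$ and let $n\geq 2r$. Let $V_r$ be the subspace of weight $n-2r$ in
the $n$-th tensor power of the vector representation of $\mathfrak{sl}_2$. It
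has a basis $v_J$ labeled by the $r$-element subsets of $\{1,\dots,n\}$, with
$ev_J=\sum_{\mu\in J}v_{J\setminus\mu}$ and
$fv_J=\sum_{\mu\notin J}v_{J\cup\mu}$. Let $\Sing_r\subset V_r$ be the kernel
of $e$. The KZ equations with parameter $\kappa=-1/h$ are
\begin{equation}\label{KZ}
\frac{\partial I}{\partial z_\mu}
=-h\sum_{\mu'\ne\mu}\frac{\Omega^{(\mu,\mu')}}{z_\mu-z_{\mu'}}\,I,
\quad \mu=1,\dots,n,\qquad I\in\Sing_r,
\end{equation}
where $\Omega^{(\mu,\mu')}$ is the transposition of two tensor factors minus
the identity. The case $r=1$, $n=2g+1$, $\kappa=2$ is the hyperelliptic system
of \cite{V1}.

In characteristic $p$ we take $h\in\{1,\dots,p-1\}$. The solutions with
coordinates in $\F_p(z)$ form a vector space over
$\K=\F_p(z_1^p,\dots,z_n^p)$. We ask two questions:
\begin{enumerate}
\item[A.] How can all solutions be constructed?
\item[B.] How many are there?
\end{enumerate}
Throughout, {\it $p$ is larger than a constant $p_0(r)>2r^2$ depending only on
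$r$}. We put
\[
\nu=n-2r+2 .
\]

\subsection{$p$-hypergeometric solutions}
Let $Q(x)=\prod_\mu(x-z_\mu)$ and $\Delta(t)=\prod_{i<j}(t_i-t_j)$. The
{\it master function} and the {\it weight functions} are
\[
\Phi=\Delta(t)^{-2h}\prod_{i=1}^rQ(t_i)^h,\qquad
W_{\{\mu_1,\dots,\mu_r\}}=\sum_{g\in S_r}\prod_{i=1}^r\frac1{t_{g(i)}-z_{\mu_i}} .
\]
Over $\C$, the integrals of $\Phi\sum_JW_Jv_J$ over twisted cycles satisfy
\eqref{KZ}, see \cite{SV1}. Over $\F_p$, one multiplies this vector by a power
of $\Delta^p$ to clear the denominator and takes the coefficient of
$\prod_it_i^{l_ip-1}$. This gives the $p$-hypergeometric solutions of
\cite{SV2}.

\subsection{Clusters}
For $1\leq k\leq r$ write
\[
kh=j_kp+s_k,\qquad 0<s_k<p .
\]
Call $k$ {\it admissible} if $s_k<s_l$ for all $l<k$. Equivalently, $j_k/k$
exceeds every fraction below $h/p$ with a smaller denominator. Thus the
admissible $k$ are the denominators of the convergents and intermediate
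fractions that lie below $h/p$. The number $1$ is always admissible. For
$\kappa=2$ we have $h=(p-1)/2$, and the admissible numbers are the odd ones.

Let $\xi_m=\sum_it_i^{m+1}\partial/\partial t_i$. Given a weight
$\psi=\Delta^{-2h}\prod t_i^\beta$, call a symmetric polynomial {\it exact} if
it is a sum of polynomials $\psi^{-1}\operatorname{div}(\psi g\xi_m)$ with
$m\geq0$ and $g$ a symmetric polynomial. We use the same definition on the
hyperplane $\tau_1+\dots+\tau_k=0$, with the weight $\Delta(\tau)^{-2h}$ and
with $\xi_m$ projected orthogonally to the hyperplane. Let $G_k(h)$ be the
graded space of symmetric polynomials on that hyperplane, over $\F_p$, modulo
the exact ones.

\begin{lem}\label{lem sigma}
If $k$ is admissible, then $G_k(h)$ is zero in degrees below $(k-1)(s_k-1)$
and is one-dimensional in that degree.
\end{lem}

The lemma is proved in Section \ref{sec sigma}. Let $\sigma_k$ be a nonzero
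functional on this line, extended by zero to the other degrees. For example,
$\sigma_1$ is the identity, and $\sigma_2$ takes the coefficient of
$(\tau_1-\tau_2)^{s_2-1}$. For $k=3$, in terms of the elementary symmetric
polynomials, we have
\[
\sigma_3\big(e_2^{\,s_3-1-3l}e_3^{\,2l}\big)
=\prod_{i=0}^{l-1}\frac{2(2i+1)}{9(s_3-3i-3)} .
\]
The functionals $\sigma_k$ are modular analogs of the composite screening
currents of Tsuchiya and Kanie \cite{TK}.

We also allow some variables to go to infinity. Let
\begin{equation}\label{psi}
\psi(w_1,\dots,w_q)=\Delta(w)^{-2h}\prod_iw_i^{-\nu h-1}.
\end{equation}
A {\it singular functional} is a functional $\ell$ on the symmetric
polynomials in $w_1,\dots,w_q$ that is concentrated in one degree and vanishes
on the polynomials exact for this weight. The singular functionals of a given
degree are the solutions of a finite linear system over $\F_p$. That system
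does not involve $z$ and depends on $n$ only modulo $p$.

\subsection{Cluster solutions}
Choose $q\geq0$, a singular functional $\ell$ in $q$ variables, admissible
numbers $k_1,\dots,k_m$ with $q+k_1+\dots+k_m=r$, and integers
$l_1,\dots,l_m$. Put $t_i=1/w_i$ for $i\leq q$. Divide the other variables
into groups of sizes $k_1,\dots,k_m$, and write those of the $i$-th group as
$x_i+\tau^{(i)}_1,\dots,x_i+\tau^{(i)}_{k_i}$ with $\sum_j\tau^{(i)}_j=0$.
Then
\[
\Phi W_J\,dt=g_J\cdot\psi(w)\prod_i\Delta(\tau^{(i)})^{-2h}\,dw\,d\tau\,dx,
\]
where $g_J$ is a power series in $w,\tau$ with coefficients in
$\F_p[z,x,(x_i-x_j)^{-1}]$. Expand these coefficients in the region
$|x_1|\gg\dots\gg|x_m|$ and define
\begin{equation}\label{cluster}
I_J(z)=\text{the coefficient of }\ \prod_ix_i^{l_ip-1}\ \text{ in }\
(\ell\otimes\sigma_{k_1}\otimes\dots\otimes\sigma_{k_m})(g_J).
\end{equation}

\begin{thm}\label{thm sol}
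The polynomial vector $\sum_JI_J(z)v_J$ satisfies \eqref{KZ}.
\end{thm}

We call these vectors the {\it cluster solutions}. The $p$-hypergeometric
solutions are combinations of those with $q=0$ and all $k_i=1$.

\subsection{Main results}

\begin{thm}\label{thm all}
There is a constant $C=C(r)$ with the following property. Let $p>p_0(r)$,
$1\leq h\leq p-1$, and
\begin{equation}\label{ample}
n\,s_k\geq Cp\qquad\text{for }k=1,\dots,r .
\end{equation}
Then the cluster solutions with $\deg\ell\leq Cp$ span, over $\K$, the space
of all solutions of \eqref{KZ}.
\end{thm}

Condition \eqref{ample} holds for every $h$ if $n\geq Cp$. It also covers
primes much larger than $n$. Indeed, if $\kappa=b/b'$ with positive integers
$b,b'$, then $bs_k\geq p-rb'$, so \eqref{ample} holds for all $n\geq2bC$ and
$p\geq2rb'$.

A {\it type} is a collection $\m=(m_k)$ of nonnegative integers, labeled by
the admissible $k$, with $\sum km_k=r$. If $p$ divides $\nu$, then
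$f\Sing_{r-1}\subset\Sing_r$, and the KZ equations descend to the quotient.

\begin{thm}\label{thm rank}
Let $n-2r+2=cp$ with $c\in\Z$, and assume \eqref{ample}. Then the space of
solutions with values in $\Sing_r/f\Sing_{r-1}$ has dimension
\begin{equation}\label{ferm}
\sum_{\m}\prod_k\binom{P_k+m_k}{m_k},\qquad
P_k=cs_k-2+2\sum_{l>k}(kj_l-lj_k)\,m_l ,
\end{equation}
where the sum is over all types.
\end{thm}

For example, if $r=3$ and $p/3<h<p/2$, the dimension is
$\binom{ch+1}3+c(3h-p)-1$. Formula \eqref{ferm} has the shape of the
Kirillov--Reshetikhin formulas \cite{KR}, and the admissible numbers resemble
the string lengths of Takahashi and Suzuki \cite{TS}.

\begin{cor}\label{cor}
Assume \eqref{ample} and $p/r<h<p/2$. Then the $p$-hypergeometric solutions do
not span all solutions of \eqref{KZ}.
\end{cor}

We do not compute $p_0(r)$ or $C(r)$, and we do not treat small $n$. We also
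do not classify the singular functionals. For that reason question B is
answered in closed form only in the setting of Theorem \ref{thm rank}.

\section{Logarithmic complexes}\label{sec log}

\subsection{Complex $\E_r(d)$}
Let $X=\Sym^r\PP^1=\PP^r$ be the space of polynomials $u=u_0x^r+\dots+u_r$ up
to a scalar, with roots $t_1,\dots,t_r$. Let $S$ be the space of distinct
points $z$. In characteristic $p$ we always pass to the generic point of $S$.
Let $\Theta$ be the sheaf of vector fields on $X\times S$ tangent to the
divisor
\begin{equation}\label{div}
u_0\cdot\operatorname{Disc}(u)\cdot\prod_\mu u(z_\mu)=0 ,
\end{equation}
and let $\Theta_X\subset\Theta$ be the vertical fields. Both are locally free.
The fiber of $\Theta_X$ at $u$ is the space of sections of
$T_{\PP^1}(-\infty-\sum z_\mu)$ over the scheme $u=0$, a section $\xi$ acting
as $\sum\xi(t_i)\partial/\partial t_i$. Hence there is an exact sequence
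\begin{equation}\label{steiner}
0\to\OO^{n-2}\to\OO(1)^{n+r-2}\to\Theta_X^*\to0 .
\end{equation}

For $d\in\Z$, let $\omega_d$ be the line bundle of forms
$g\,\Phi\prod_iQ(t_i)^{-1}dt\,dz$, where $g$ is a section of $\OO_X(d)$.
Contraction identifies $\omega_d\otimes\wedge^i\Theta$ with a sheaf of
differential forms in $t,z$. Placing it in degree $-i$, we get a de Rham
complex $\tilde\E$.

For $T\subset\{1,\dots,n\}$, let $X_T=\PP^{r-2|T|}$ consist of the $u$
divisible by $\prod_{\mu\in T}(x-z_\mu)^2$. Let $\tilde\E_T$ be the analogous
complex on $X_T$, built from the restriction of the remaining factors of the
form. Its exponent at $z_\mu$, $\mu\in T$, is $-3h-1$ instead of $h-1$.
Restricting coefficients and vector fields gives a surjection
$\tilde\E\to\tilde\E_T$. It is a map of complexes, because
$(t_1t_2)^{h-1}(t_1-t_2)^{-2h}dt_1dt_2$ is homogeneous of degree zero. Define
$\E_r(d)$ by the sequence
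\begin{equation}\label{BGG}
0\to\E_r(d)\to\tilde\E\to\bigoplus_{|T|=1}\tilde\E_T\to
\bigoplus_{|T|=2}\tilde\E_T\to\cdots .
\end{equation}

We often use {\it factorization}. Near any point of $X\times S$, in the
\'etale topology, the roots split into groups that lie near distinct points of
$\PP^1$. The factors of $\Phi$ connecting different groups are units. So each
of our complexes is locally a tensor product of complexes for the groups. In
particular, \eqref{BGG} is exact.

\subsection{Solutions as functionals}

\begin{lem}\label{lem dual}
The space of solutions of \eqref{KZ} is dual over $\K$ to the hypercohomology
$\HH^0(\E_r(n-1))$. A solution $I$ sends $g(z)\Phi W_J\,dt\,dz$ to the image
of $gI_J\,dz$ under the Cartier operator.
\end{lem}

\begin{proof}
Consider first the vertical complexes, with $\Theta_X$ in place of $\Theta$.
By \eqref{steiner},
$\omega_{n-1}\otimes\wedge^i\Theta_X=\wedge^{r-i}\Theta_X^*\otimes\OO(1-r)$.
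This bundle has a resolution by sums of $\OO(1-i-l)$, $0\leq l\leq r-i$. So it
has no higher cohomology, and it has no sections if $i\geq2$. For $i=0$ its
sections are the symmetric polynomials in $r$ variables of degree less than
$n$ in each. For $i=1$ they form a space of dimension $\binom{n+r-2}{r-1}$.
They are therefore the fields
$\sum_iQ(t_i)\,g(t_1,\dots,\widehat{t_i},\dots,t_r)\,\partial/\partial t_i$,
where $g$ is such a polynomial in $r-1$ variables. The same holds on each
$X_T$.

In the basis $y_\mu=Q(x)/(x-z_\mu)$, these symmetric polynomials become
homogeneous polynomials in $y_1,\dots,y_n$. The restriction maps in
\eqref{BGG} become the Koszul complex of the operators
$\partial^2/\partial y_\mu^2$, up to scalars. That complex resolves the span
of the squarefree monomials, which correspond to the forms $\Phi W_J\,dt$.

By the identities of \cite{SV1}, which are polynomial in $h$, the vertical
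cohomology is thus computed by $hf:V_{r-1}\to V_r$, in degrees $-1$ and $0$,
and the Gauss--Manin connection on $V_r/fV_{r-1}$ is dual to \eqref{KZ}. So
$\HH^0$ is the top de Rham cohomology of that connection. Cartier duality
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sol}]
By factorization, the operation \eqref{cluster} kills the vertical exact forms
of $\E_r(n-1)$. It commutes with the derivatives in $z$. So it is a horizontal
functional on $V_r/fV_{r-1}$.
\end{proof}

\subsection{Complex $\E^\circ_r(h,a)$}
At infinity $\omega_d$ has a pole of order
\begin{equation}\label{theta}
\theta=d+2-n+\nu h .
\end{equation}
If $\theta=pa$ with $a\in\Z$, the differential does not see this pole. We may
then omit the factor $u_0$ from \eqref{div} in the whole construction. Denote
the resulting complex by $\E^\circ_r(h,a)$, and put
\[
\Gamma_r(h,a)=\HH^0(\E^\circ_r(h,a)).
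\]
The residue along $u_0=0$ gives
\begin{equation}\label{res}
\E_r(d)\subset\E_r^\circ(h,a)\subset\E_r(d+1),\qquad
\E_r(d+1)/\E_r^\circ(h,a)=\E_{r-1}(d+1).
\end{equation}

\section{$\D$-modules}\label{sec D}

\subsection{Local models}
We use right modules over the crystalline differential operators, and write
$\DR M=M\otimes^L_\D\OO$. On $\mathbb A^r/S_r$, consider the line bundle
generated by $\Delta^{-2h}dt$, or by $\Delta^{-2h}\prod t_i^\beta\,dt$. The
vector fields tangent to its divisor act on it, and we form the induced
$\D$-module.

These fields form a free module of rank $r$, and they span the tangent spaces
of finitely many strata. Their symbols therefore form a regular sequence, also
in characteristic $p>r$. As in \cite{CM}, the Spencer complex resolves the
induced module. It follows that this module is flat over $\Z[1/r!][h,\beta]$,
that its characteristic cycle does not depend on $h,\beta$, and that its de
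Rham complex is the logarithmic one.

Let $M^0_r(h)$ be the module induced from $\Delta^{-2h}dt$. For $\beta=h-1$,
the induced module maps onto the direct image of the induced module of the
stratum $t_1=t_2=0$, as in \eqref{BGG}. Let $M^1_r(h)$ be the kernel. We call
$M^0_r$ and $M_r^1$ the {\it local models}.

Over $\C$, let $L^\epsilon_r$, $\epsilon=0,1$, be the simple module that
agrees with $M_r^\epsilon(h)$ outside the divisor. Let $\omega$ be the
canonical module of the line, so that $\Sym^m\omega=M^0_m(0)$. For a given
$k$, let
\[
\pi:\Sym^{r-mk}\times\Sym^m\to\Sym^r,\qquad (u,v)\mapsto uv^k .
\]
For $k\geq2$ this map is finite and birational onto its image, which we denote
by $Z_m$.

\begin{lem}\label{lem factors}
Let $h\in\C$. The composition factors of $M^\epsilon_r(h)$ are the following,
each occurring once.
\begin{enumerate}
\item[(i)] If $h\notin\Q$, the module $L^\epsilon_r$.
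\item[(ii)] If $h$ has denominator $k\geq2$, the modules
$A_m=\pi_+(L^\epsilon_{r-mk}\boxtimes\Sym^m\omega)$, $0\leq m\leq r/k$.
\item[(iii)] If $h\in\Z$, the module $\Sym^r\omega$ and, for $\epsilon=1$, also
the module $\Sym^{r-1}\omega$ on the divisor $t_1\cdots t_r=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi(M)$ be the Euler characteristic of the stalk of the analytic de Rham
complex at the origin. For general exponents the induced modules are simple
and equal to the extensions by zero, since the Euler fields of the strata act
with non-integer eigenvalues. By Kashiwara's index theorem, $\chi$ depends
only on the characteristic cycle. Hence, for all $h$,
\begin{equation}\label{chi}
\sum_r\chi(M_r^0)x^r=1-x,\qquad\sum_r\chi(M^1_r)x^r=1-x^2 .
\end{equation}

By Kapranov and Schechtman \cite[Section 3.3]{KS}, the stalks at the origin of
the intersection cohomology sheaves of a braided vector space are the graded
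pieces of $\operatorname{Tor}(\C,\C)$ over its Nichols algebra. So the series
of their Euler characteristics is inverse to the Hilbert series of that
algebra.

For $\epsilon=0$ there is one generator $E$, with braiding $e^{-2\pi ih}$. The
Hilbert series is $H=(1-x^k)/(1-x)$ in case (ii), and $H=1/(1-x)$ otherwise.
For $\epsilon=1$ we add a generator $Z$ for the marked point, with double
braiding $e^{2\pi ih}$ between $E$ and $Z$. The part linear in $Z$ is free
over the algebra of $E$. A basis is $Z,(\operatorname{ad}E)Z$ if $h\notin\Z$,
and $Z$ if $h\in\Z$. So $\sum\chi(L_r^\epsilon)x^r$ equals $(1+x)^\epsilon/H$
in cases (i), (ii), and $1/H$ in case (iii). Also
$\sum\chi(\Sym^m\omega)x^{km}=1-x^k$. In every case the listed modules have
the total Euler characteristic \eqref{chi}.

Now use induction on $r$. By factorization, the factors not supported on the
smallest stratum are the listed ones. In case (ii), the connection on the open
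part of $Z_m$ is read off from $\Phi$. A cluster has the integer exponents
$kh$ and $-2kh$ with the marked point and with a single variable, and the even
exponent $-2k^2h$ with another cluster. This is the connection of $A_m$.
Finally, all simple modules on the smallest stratum have nonzero $\chi$ of the
same sign, so \eqref{chi} determines their number.
\end{proof}

Compare the composition series of the polynomial representation of the
Cherednik algebra in \cite{ES}.

\subsection{Shift of $h$}
Multiplication by $\Delta^2$ gives a map $\phi:M^0_r(h-1)\to M^0_r(h)$, which
is the identity on forms. Opdam's formula for the $b$-function of the
discriminant \cite[Theorem 7.1]{O} gives a map $\phi'$ in the opposite
direction, defined over $\Q[h]$, with
\begin{equation}\label{b}
\phi\phi'=\phi'\phi=b_r(h),\qquad b_r(h)=\prod_{l=2}^r\prod_{i=1}^{l-1}(i-lh).
\end{equation}
Shifts of $h$ were used to study the $p$-curvature of KZ equations in
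\cite{EV,VV}.

Inducing from $\omega_d$, with $u_0$ omitted from \eqref{div}, and taking the
kernel as in \eqref{BGG}, we obtain a module on $X\times S$ over differential
operators twisted by the number $\theta$ of \eqref{theta}. It is defined over
$\Z[1/r!][h]$. \'Etale locally it is a product of local models, twisted by a
power of a unit. In characteristic $p$ and for $\theta=pa$ it is an untwisted
module $M_r(h,a)$, and
\[
\DR M_r(h,a)\simeq\E^\circ_r(h,a).
\]
Let $\omega\langle b\rangle$ be the canonical module of $\PP^1$ tensored with
the Frobenius pullback of $\OO(b)$.

Since $p>r^2$, at most one fraction $j/k$ in lowest terms with $k\leq r$ lies
between $(h-1)/p$ and $h/p$. If there is one, we say that $h$
{\it crosses} $j/k$. This means that $h\equiv s_k/k$ is a root of $b_r$ modulo
$p$.

\begin{thm}\label{thm wall}
For $2\leq h\leq p-1$, the identity on forms extends to a map
$\phi:M_r(h-1,a)\to M_r(h,a)$. It is an isomorphism if $h$ crosses no
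fraction. If $h$ crosses $j/k$, let $L_r(a)$ be its image, and put
\[
A_m=\pi_+\big(L_{r-mk}(a+2jm)\boxtimes\Sym^m\omega\langle ka-j\nu\rangle\big).
\]
Then $M_r(h,a)$ has an increasing filtration with $F_0=L_r(a)$ and
$F_m/F_{m-1}\simeq A_m$. The module $M_r(h-1,a)$ has a decreasing filtration
with $F^1=\ker\phi$ and $F^m/F^{m+1}\simeq A_m$. Both filtrations are
compatible with factorization.
\end{thm}

\begin{proof}
We first treat the local models in characteristic zero. Over $\Q(h)$, the
modules $M^1_r(h-1)$ and $M^1_r(h)$ are simple, so the identity extends to an
isomorphism $\phi$. If $\phi$ or $\phi^{-1}$ has a pole at $h_0$, its leading
coefficient is a nonzero map. That map is nonzero at the generic point of the
support of some composition factor. By Lemma \ref{lem factors}, only the
models $M^0_l$ and $M^1_1$ occur at such points. For $M^1_1$ the only pole is
a pole of $\phi$ at $h_0=1$. Hence $\phi$ is regular for $h\ne1$, and by
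\eqref{b} it is invertible if also $b_r(h)\neq0$.

Let $h_0\in(0,1)$ have denominator $k$. The modules $M^0_k(h_0)$ and
$M^0_k(h_0-1)$ have the two factors $A_0,A_1$. By \eqref{b}, the maps
$M^0_k(h_0)\to M^0_k(h_0+l)$ are isomorphisms for all $l\geq0$. So $\Delta^2$
acts invertibly on $M^0_k(h_0)$, and $A_1$ is a quotient of it. In the same
way $M_k^0(h_0-1)$ is generated by multiples of any power of $\Delta^2$, and
$A_1$ is a submodule of it.

For any local model, and for the global module, let $F_m$ at $h_0$ be the
smallest submodule whose quotient is supported on $Z_{m+1}$. Let $F^m$ at
$h_0-1$ be the largest submodule supported on $Z_m$. At the generic point of
$Z_l$ the module is a product of $l$ copies of $M^0_k$ and of smooth factors.
So the graded pieces are the factors $A_m$ of Lemma \ref{lem factors}, and
$\phi$ has image $F_0$ and kernel $F^1$. Since $\pi^*\OO(1)=\OO(1,k)$, the two
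factors of the global module $A_m$ have the twists $\theta$ and $k\theta$.

There are finitely many local models in at most $r$ variables, and finitely
many roots $h_0$ of $b_r$. So their maps, filtrations and derived direct
images are defined, and commute with reduction, over a ring $\Z[1/N]$ with
$N=N(r)$. In each \'etale chart, a global isomorphism with $A_m$ is a constant
multiple of the product of the local ones. The constants can be made units
simultaneously, since $Z_m$ is irreducible modulo $p$. Thus the same $N$ works
for all $n$ and $d$.

Reduce modulo $p$ with $h_0=s_k/k=h-jp/k$. For the $d$ that defines
$M_r(h,a)$, formula \eqref{theta} at $h_0$ gives $\theta=p(a-j\nu/k)$. Hence
$k\theta=p(ka-j\nu)$. For the first factor of $A_m$, the number $\nu$
increases by $2mk$, so $a$ increases by $2jm$.
\end{proof}

\section{Functionals $\sigma_k$}\label{sec sigma}

In this section we remove the center of mass from the models $M^0_k(h)$. Then
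$G_k(h)$ is the top de Rham cohomology of $M^0_k(h)$.

\subsection{Proof of Lemma \ref{lem sigma}}
Let $k\geq2$. Let $h_1\leq h$ be the integer that crosses $j_k/k$, and put
$s=kh_1-j_kp$, so that $0<s<k$. Over $\Q$, the module $M^0_k(s/k)$ is an
extension of the delta-module at the origin by a simple module of full
support. The top cohomology of a conic holonomic module is dual to its space
of maps to the delta-module. So here it is one-dimensional, and the Euler
field shows that it lies in degree $(k-1)(s-1)$.

For $p>p_0(r)$, the space $G_k(h_1)$ is also one-dimensional in that degree.
The Euler field shows that all its degrees are congruent to $(k-1)(s-1)$
modulo $p$. So that degree is the lowest one.

Since $k$ is admissible, the integers $h_1+1,\dots,h$ cross no fraction with
denominator at most $k$. So $\phi$ identifies the spaces
$G_k(h_1),\dots,G_k(h)$. Each step raises the degree by $k(k-1)$ and raises
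$s_k$ by $k$. \qed

\smallskip
The proof shows that, up to scalars, $\sigma_k$ is compatible with these
isomorphisms. It also shows that at $h_1$ the functional $\sigma_k$ is induced
by the map $M^0_k\to A_1$.

\subsection{Crossing a fraction}\label{sec cross}
Let $h$ cross $j/k$. Let $j'/k'$ be the left neighbor of $j/k$ in the Farey
sequence of order $k$, so that $k'j-kj'=1$ and $k'<k$. The admissible numbers
below $k$ are the same for $h-1$ and for $h$, and the largest of them is $k'$.
For $h$, the only other admissible number is $k$. For $h-1$, the others are
the numbers $k'+ik\leq r$, $i\geq1$, with the fractions $(j'+ij)/(k'+ik)$.

Let $K=k'+ik\leq r$ with $i\geq1$. The last step of the filtration of
$M^0_K(h-1)$ is $F^i=A_i$. Its top cohomology is
\begin{equation}\label{top}
G_{k'}(h-1)\otimes\F_p[c_1^p,\dots,c_i^p]^{S_i}\prod_lc_l^{p-1}dc_l ,
\end{equation}
where $c_1,\dots,c_i$ are the positions of the $k$-clusters relative to the
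center of the other $k'$ variables. Let $\mathrm{ev}$ be the evaluation of a
polynomial in $c^p$ at $c=0$.

\begin{thm}\label{thm key}
The functional $\sigma_K$ for $h-1$ restricts on \eqref{top} to a nonzero
multiple of $\sigma_{k'}\otimes\mathrm{ev}$.
\end{thm}

\begin{proof}
Put $e=kh-jp$ and $s=Kh-(j'+ij)p$. Then
\begin{equation}\label{det}
0<e<k,\qquad\gcd(K,s)=1,\qquad ks-Ke=p ,
\end{equation}
and $\sigma_K$ has degree $(K-1)(s-K-1)$.

Grade the forms by their degree of homogeneity at the lift $e/k-1$ of $h-1$.
The isomorphism $F^i\simeq A_i$ preserves this grading. By \eqref{det},
$\sigma_K$ lives in degree $(K-1)p/k$. In the same way $\sigma_{k'}$ lives in
degree $(k'-1)p/k$. By Lemma \ref{lem sigma}, the lowest degree of \eqref{top}
is $(k'-1)p/k+ip=(K-1)p/k$, and the corresponding subspace is a line. So the
restriction is a multiple of $\sigma_{k'}\otimes\mathrm{ev}$. It remains to
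show that it is not zero.

The polynomial $b_K$ vanishes to order $i$ at $e/k$. At the generic point of
$Z_m$, the map $\phi^{-1}$ has a pole of order at most $m$ there. So
$\phi'=b_K\phi^{-1}$ vanishes at that point if $m<i$. Hence the image of
$\phi'$ at $e/k$ lies in $F^i$. It suffices to prove that
$\sigma_K\circ\phi'\neq0$ modulo $p$. For this we use a different lift of $h$,
namely $s/K$.

Let $s'\equiv s\pmod K$ be positive. Consider the distribution
$|\Delta|^{-2\eta}$ on symmetric test functions on $\R^K$. By \eqref{b}, it
has at most a simple pole at $\eta=s'/K$. Away from the main diagonal it has
no pole, since $s'/K$ has denominator $K$. By homogeneity and translation
invariance, the residue has the form $g\mapsto\int\rho_{s'}(g(x+\tau))\,dx$.
Here $\rho_{s'}$ is a functional of degree $(K-1)(s'-1)$ that kills the exact
polynomials. For $s'>K$ we have $\rho_{s'}\circ\phi=\rho_{s'-K}$, and so
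\begin{equation}\label{rec}
\rho_{s'-K}\circ\phi'=b_K(s'/K)\,\rho_{s'} .
\end{equation}

We evaluate $\rho_{s'}$ by the Laguerre limit of Selberg's integral \cite{S},
\[
\int_{\R_+^K}|\Delta|^{-2\eta}\prod_lt_l^{\alpha-1}e^{-t_l}\,dt
=R(\eta)\prod_{l=0}^{K-1}\Gamma(\alpha-l\eta),\qquad
R(\eta)=\prod_{l=1}^K\frac{\Gamma(1-l\eta)}{\Gamma(1-\eta)} .
\]
Let $\alpha$ be a large integer and $y=K\alpha-(K-1)s'$. Taking residues at
$\eta=s'/K$ gives
\[
\rho_{s'}\Big(\prod_l(1+\tau_l)^{\alpha-1}\Big)\,\Gamma(y)K^{-y}
=\operatorname{Res}_{s'/K}R\cdot\prod_{l=0}^{K-1}\Gamma\Big(\frac{y+ls'}K\Big).
\]
By Gauss's multiplication formula,
\begin{equation}\label{gaps}
\rho_{s'}\Big(\prod_l(1+\tau_l)^{\alpha-1}\Big)=\gamma_{s'}\prod_g(y+g),
\end{equation}
where $g$ runs through the positive integers outside the semigroup generated
by $K$ and $s'$. Up to a power of $K$ and a constant independent of $s'$, the
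number $\gamma_{s'}$ is $\operatorname{Res}_{s'/K}R\neq0$. Since
$R(\eta-1)=K!\,b_K(\eta)R(\eta)$, the numbers $\gamma_{s'-K}$ and
$b_K(s'/K)\gamma_{s'}$ differ by a $p$-adic unit.

Rescale all the $\rho_{s'}$ by one constant, so that the one with $s'<K$ is
integral and primitive. Its $\gamma_{s'}$ is then one of finitely many nonzero
rational numbers, so it is a unit for $p>p_0(r)$. No fraction with denominator
at most $K$ lies between $(j'+ij)/K$ and $j/k$. So $b_K(s'/K)$ is a unit for
$K<s'<s$. By \eqref{rec}, $\rho_{s-K}$ is $p$-integral and reduces to
$\sigma_K$ up to a scalar. Moreover, $b_K(s/K)\gamma_s$ is a unit. By
\eqref{rec} and \eqref{gaps} for $s'=s$,
\[
(\sigma_K\circ\phi')\Big(\prod_l(1+\tau_l)^{\alpha-1}\Big)
\equiv\text{unit}\cdot\prod_g(y+g)\pmod p .
\]

Choose $\alpha$ so that $y\equiv-y_0$, where $y_0=Ke(i+1)<2r^2<p$. By
\eqref{det},
\[
y_0+lp=lk\,s+e(i+1-l)K .
\]
This number lies in the semigroup generated by $K$ and $s$ if
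$0\leq l\leq i+1$. For larger $l$ it exceeds $Ks$, so it lies in the semigroup
too. For $l<0$ it is negative. Hence no factor $y+g$ is divisible by $p$.
\end{proof}

\section{Dimension of $\Gamma_r(h,a)$}\label{sec dim}

\subsection{Statement}
For a module $M$, write $\HH^i(M)=\HH^i(\DR M)$ and $\Gamma(M)=\HH^0(M)$. Let
$U(P)$ be the space of polynomials of degree at most $P$ in one variable over
$\K$. For $b\geq1$, the Cartier isomorphism gives
$\HH^{>0}(\omega\langle b\rangle)=0$ and identifies
$\Gamma(\omega\langle b\rangle)$ with the polynomials of degree at most $b-2$.
Direct images commute with $\DR$. So the K\"unneth formula gives
\begin{equation}\label{kun}
\HH^{>0}(A_m)=0,\qquad
\Gamma(A_m)=\Gamma\big(L_{r-mk}(a+2jm)\big)\otimes\Sym^mU(ka-j\nu-2),
\end{equation}
provided that $ka-j\nu\geq1$ and $\HH^{>0}$ vanishes for the first factor.

Order the types lexicographically, starting from the largest $k$. For a type
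$\m$ put
\[
P_k(\m)=ka-j_k\nu-2+2\sum_{l>k}(kj_l-lj_k)m_l,\qquad
U_\m=\bigotimes_k\Sym^{m_k}U(P_k(\m)).
\]
We regard $U_\m$ as a space of polynomials in the $p$-th powers of the centers
$x_i$ of the clusters. At the generic point of the stratum with $m_k$ clusters
of size $k$, apply $\sigma_k$ to each cluster, and then the Cartier operator
in $x$ and $z$. This defines a map
\[
\sigma_\m:\Gamma_r(h,a)\to\K(x_1^p,x_2^p,\dots).
\]

\begin{thm}\label{thm dim}
There is a constant $c_0=c_0(r)$ with the following property. Assume that
\begin{equation}\label{pos}
ka-j\nu\geq c_0\qquad\text{for all fractions }\ 0\leq j/k<h/p\ \text{ with }k\leq r .
\end{equation}
Then $\HH^{>0}(M_r(h,a))=0$, and $\Gamma_r(h,a)$ has an increasing filtration
$\Gamma_\m$ labeled by the types. The map $\sigma_\m$ vanishes on
$\Gamma_{<\m}$ and, up to a nonzero factor, identifies
$\Gamma_\m/\Gamma_{<\m}$ with $U_\m$.
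\end{thm}

In particular, the maps $\sigma_\m$ are jointly injective. We first prove two
lemmas.

\subsection{The case $h=1$}

\begin{lem}\label{lem base}
Theorem \ref{thm dim} holds for $h=1$.
\end{lem}

\begin{proof}
There is only one type. Let $N=M_1(1,a)$. It is an extension of
$\omega\langle a\rangle$ by the delta-modules at the points $z_\mu$. In
characteristic zero, $\Sym^rN$ is the $!$-extension from the complement of the
divisor $\prod u(z_\mu)=0$. By Lemma \ref{lem factors}(iii) and factorization,
$M_r(1,a)$ has no quotient supported on that divisor. So there is a surjection
$\Sym^rN\to M_r(1,a)$. Its kernel is filtered by modules
$\Sym^l\omega\langle a\rangle$ supported on linear subspaces. This picture
reduces modulo $p$ as in Theorem \ref{thm wall}. Hence
$\HH^{>0}(M_r(1,a))=0$, and $\Gamma(\Sym^rN)$ maps onto $\Gamma_r(1,a)$.

The top vertical cohomology of $N$ is a vector space $A\oplus B$ over
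$\F_p(z)$. Here $A$ has the basis $\eta_l=t^{lp-1}dt$, $1\leq l<a$, and $B$ is
spanned by the horizontal classes $\delta_\mu$ of the delta-modules. We have
$\nabla_\mu\eta_l=-z_\mu^{lp-1}\delta_\mu$. So the $p$-curvature is
\[
\nabla_\mu^p\eta=\lambda_\mu(\eta)\delta_\mu\quad(\eta\in A),\qquad
\lambda_\mu(\eta_l)=z_\mu^{(l-1)p};
\]
compare \cite{VV}. A functional on $\Sym^r(A\oplus B)$ is a polynomial $g$ on
$A\oplus B$. It kills the image of $\nabla_\mu^p$ if and only if
$\lambda_\mu\,\partial_{\delta_\mu}g=0$. Since $\lambda_\mu\neq0$, this holds
for all $\mu$ if and only if $g$ is a function on $A$. Thus $\Gamma(\Sym^rN)$
is the top cohomology of the trivial connection $\Sym^rA$, and $\sigma_\m$
identifies it with $\Sym^rU(a-2)$. This identification factors through
$\Gamma_r(1,a)$.
\end{proof}

\subsection{Restriction to diagonals}
Let $\lambda=(\lambda_1\geq\dots\geq\lambda_\alpha\geq0)$ be a partition of
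$m$. For a polynomial $g(x_1,\dots,x_\alpha;y_1,\dots,y_m)$ in
$\Sym^\alpha U(P)\otimes\Sym^mU(P')$, let $\mathrm{ev}_\lambda g$ be obtained
by setting $\lambda_u$ of the variables $y$ equal to $x_u$, for each $u$. Let
$Y_\lambda$ be the space of polynomials in $x$ that are symmetric in the
variables with equal $\lambda_u$, and whose degree in $x_u$ is at most
\begin{equation}\label{deg}
P+\lambda_uP'-2\sum_{v\ne u}\min(\lambda_u,\lambda_v).
\end{equation}

\begin{lem}\label{lem ev}
Let $\alpha,m\leq r$. If $P,P'$ exceed a constant depending only on $r$, then
the rank of $\bigoplus_\lambda\mathrm{ev}_\lambda$ is at least
$\sum_\lambda\dim Y_\lambda$.
\end{lem}

\begin{proof}
We follow the method of Feigin and Stoyanovsky \cite{FS}. Place the variables
$y$ in the diagram of $\lambda$, and let $y^{(c)}$ be those in column $c$, of
length $\lambda'_c$. Take $g_0\in\Sym^\alpha U(P)$ and
$g_c\in\Sym^{\lambda_c'}U(P'-2\lambda'_c+2)$. Let $g$ be the symmetrization in
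$y$ of $g_0(x)\prod_cg_c(y^{(c)})\Delta(y^{(c)})^2$. Then
$\mathrm{ev}_\mu g=0$ unless $\lambda$ dominates $\mu$. Up to a nonzero
constant,
\[
\mathrm{ev}_\lambda g=g_0(x)\prod_cg_c(x_1,\dots,x_{\lambda'_c})\,
\Delta(x_1,\dots,x_{\lambda'_c})^2 .
\]
The variety of nested divisors on $\PP^1$ of degrees
$\alpha,\lambda'_1,\lambda_2',\dots$ is closed in the product of the
corresponding projective spaces. By Serre's theorem, applied over $\Z$, the
products $g_0\prod g_c$ span all sections of the restricted line bundle when
$P,P'$ are large. That space of sections is $Y_\lambda$. The lemma follows by
triangularity.
\end{proof}

\subsection{Proof of Theorem \ref{thm dim}}
Take $c_0$ large enough for Lemma \ref{lem ev} in at most $r$ variables. We
use induction on $r$ and then on $h$, starting from Lemma \ref{lem base}. If
$h$ crosses no fraction, there is nothing to prove. So let $h$ cross $j/k$,
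and use the notation of Section \ref{sec cross}. Call a type {\it small} if
all its clusters have size less than $k$. We prove the following statement
along with the theorem:
\begin{itemize}
\item[$(*)$] the conclusion of the theorem holds for $L_r(a)$, with the small
types only.
\end{itemize}
For fewer than $k$ variables, $(*)$ is the theorem itself. Condition
\eqref{pos} persists when $(r,a)$ is replaced by $(r-mk,a+2jm)$, because the
fractions in it are at most $j/k$. So we may use $(*)$ and \eqref{kun} for
every $A_m$ with $m\geq1$. The two filtrations of Theorem \ref{thm wall} then
show that $\HH^{>0}$ vanishes for the modules $F^m$, for $L_r(a)$, and for the
modules $F_m$.

\smallskip
{\it Proof of $(*)$.}
The map $\Gamma_r(h-1,a)\to\Gamma(L_r(a))$ is onto, and its kernel is the
image of $\Gamma(F^1)$. The module $F^1$ vanishes at the generic point of a
stratum of small type. So the maps $\sigma_\m$ of small type factor through
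$\Gamma(L_r(a))$. The small types come first in our order, and the
corresponding step of the filtration therefore injects into $\Gamma(L_r(a))$.
It remains to prove that the image of $\Gamma(F^1)$ has dimension at least
$\sum\dim U_\m$, the sum being over the types for $h-1$ that are not small.

Let $\m$ be such a type. Write the sizes of its clusters that are at least
$k'$ as $k'+\lambda_1k,\dots,k'+\lambda_\alpha k$, and let $m=\sum\lambda_u$.
Replacing each of these sizes by $k'$ gives a small type $\bar\m$ for $r-mk$
variables. The pair $(\bar\m,\lambda)$ determines $\m$.

At the generic point of the stratum of $\m$, we have $F^{m+1}=0$, and $F^m$ is
the product of the last steps $F^{\lambda_u}$ for the clusters. So $\sigma_\m$
kills $\Gamma(F^{m+1})$. On $\Gamma(F^m)$ it factors through the surjection
onto $\Gamma(A_m)$. By Theorem \ref{thm key}, on the space \eqref{kun} it
equals $\mathrm{ev}_\lambda\circ(\sigma_{\bar\m}\otimes1)$ up to a nonzero
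factor.

Thus $\sigma_\m$ kills the steps of \eqref{kun} that precede $\bar\m$. On the
graded piece of $\bar\m$, it applies $\mathrm{ev}_\lambda$ to the tensor factor
$\Sym^\alpha U(P)\otimes\Sym^mU(P')$, where
\[
P=k'a-j'\nu+2m-2,\qquad P'=ka-j\nu-2 .
\]
The other tensor factors are those of $U_\m$ for the sizes below $k'$. For
$\lambda_u=i$, the bound \eqref{deg} equals
\[
(k'+ik)a-(j'+ij)\nu-2+2\sum_v\max(\lambda_v-i,0)=P_{k'+ik}(\m).
\]
So $Y_\lambda$ is the remaining tensor factor of $U_\m$. Lemma \ref{lem ev},
with triangularity in $\bar\m$ and in $m$, gives the required inequality.

\smallskip
{\it The module $M_r(h,a)$.}
The sequences $\Gamma(F_{m-1})\to\Gamma(F_m)\to\Gamma(A_m)\to0$ are exact. By
$(*)$ and \eqref{kun}, $\Gamma(A_m)$ is filtered by the spaces $U_\m$, where
$\m$ runs through the types for $h$ with $m_k=m$. Take the preimages of these
steps in $\Gamma(F_m)$, and then their images in $\Gamma_r(h,a)$. We obtain a
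filtration whose graded pieces are quotients of the spaces $U_\m$.

The functional $\sigma_k$ is induced by $M^0_k\to A_1$. So, if $m_k=m$, the
map $\sigma_\m$ kills $\Gamma(F_{m-1})$. On \eqref{kun} it is, up to a nonzero
factor, the map of the remaining small type tensored with the identity. By
$(*)$, it kills the earlier steps and is injective on $U_\m$. \qed

\section{The point at infinity}\label{sec inf}

\subsection{Proof of Theorem \ref{thm all}}
Let $\E=\E_r(n-1)$. Let $\zeta\in\HH^0(\E)$ be killed by all cluster solutions
with $\deg\ell\leq Cp$. By Lemma \ref{lem dual}, we have to show that
$\zeta=0$.

For $0\leq q\leq r+1$, let $\mathfrak p_q$ be the ideal sheaf generated by
$u_0^p,\dots,u_{q-1}^p$. Its zero set is the subspace $\PP^{r-q}$ where at
least $q$ roots are infinite. We prove the following claim by descending
induction on $q$:
\begin{itemize}
\item[]{\it for every $N\geq1$, if $C$ is large enough in terms of $r$ and $N$,
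then $\zeta$ vanishes in $\HH^0(\E/\mathfrak p_q^N\E)$.}
\end{itemize}
For $q=r+1$ the complex is zero. For $q=0$ and $N=1$ the claim is the theorem.

Put $\mathcal F=\E/\mathfrak p_q^N\E$. Let $\mathcal B$ be the logarithmic
complex of the weight \eqref{psi} on $\mathbb A^q/S_q$. Let $\mathfrak n$ be
the ideal of the $p$-th powers of the elementary symmetric polynomials in $w$,
and put $\bar{\mathcal B}=\mathcal B/\mathfrak n^N\mathcal B$. This is a
finite-dimensional complex, and all polynomials of degree above $C_1p$ vanish
in it. Here and below the $C_i$ depend only on $r$ and $N$.

On the open set $u_q\ne0$, factorization identifies $\mathcal F$ with
$\mathcal F'=\bar{\mathcal B}\otimes\E_{r-q}(n-1)$. We compare the two
complexes near a point where $q+q'$ roots are infinite. Both are products of
the same complex for the finite roots with a complex of free modules for the
infinite ones, taken modulo $\mathfrak p_q^N$ or $\mathfrak n^N$. In
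particular, neither has $u_q$-torsion. The factors of $\Phi$ that join an
infinite root to $z$ or to a finite root are units. So the identification
involves only three things:
\begin{itemize}
\item the splitting of a polynomial of degree $q+q'$ into factors of degrees
$q$ and $q'$;
\item the change of the basis of logarithmic vector fields;
\item the factor $\prod_{i\leq q<j\leq q+q'}(1-w_i/w_j)^{-2h}$.
\end{itemize}
These and their inverses are power series along $\PP^{r-q}$. In each, the
coefficient of degree $l$ has a pole of order at most $C_2(l+1)$ along
$u_q=0$. The series are truncated in degree $C_1p$. Hence each of
$\mathcal F,\mathcal F'$ is carried into the other by $u_q^{C_3p}$.

Let $v$ be the equation of infinity for the last $r-q$ roots. Modulo
$\mathfrak n$, the function $u_q^p$ equals $v^p$. So each of $u_q^{(l+N)p}$,
$v^{(l+N)p}$ is divisible in $\mathcal F'$ by the $lp$-th power of the other
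function. Together with \eqref{res}, this gives inclusions of complexes
\begin{equation}\label{incl}
u_q^{C_5p}\,\mathcal F(-C_5p)\ \subset\
\bar{\mathcal B}\otimes\E_{r-q}^\circ(h,a)\ \subset\ \mathcal F,
\qquad a=\lfloor(\nu+2q)h/p\rfloor-C_4 .
\end{equation}

The quotient of $\mathcal F$ by the left-hand complex is a quotient of
$\E/\mathfrak p_{q+1}^{N+C_5}\E$. By induction, $\zeta$ vanishes in its
hypercohomology. So the image of $\zeta$ in $\HH^0(\mathcal F)$ comes from a
class $\zeta'$ of the middle complex in \eqref{incl}.

For a fraction $j/k<h/p$ with $k\leq r$ we have
\[
ka-j(\nu+2q)\geq\nu s_k/p-r(C_4+1).
\]
If $C$ is large, this is at least $c_0$ by \eqref{ample}. So Theorem
\ref{thm dim} applies, and
$\zeta'\in H^0(\bar{\mathcal B})\otimes\Gamma_{r-q}(h,a)$. The dual of
$H^0(\bar{\mathcal B})$ is spanned by singular functionals $\ell$ of degree at
most $C_1p$. The Laurent coefficients of $(\ell\otimes\sigma_\m)(\zeta')$ are
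the values of cluster solutions on $\zeta$, so they vanish. The maps
$\sigma_\m$ are jointly injective. Hence $\zeta'=0$, and the claim follows.
\qed

\subsection{Proof of Theorem \ref{thm rank}}
For $\nu=cp$ and $a=ch$, formula \eqref{theta} gives $d=n-2$. By \eqref{res}
there is an exact sequence
\[
0\to\E^\circ_r(h,ch)\to\E_r(n-1)\to\E_{r-1}(n-1)\to0 .
\]
On the weight functions, the residue at infinity acts as $\pm e$. The maps
$f:V_{l-1}\to V_l$, $l\leq r$, are injective, because the inclusion matrix of
$(l-1)$-subsets into $l$-subsets has full rank modulo $p>l$, see \cite{W}. So
their transposes $e$ are surjective. By the proof of Lemma \ref{lem dual}, the
vertical cohomology of $\E_r^\circ(h,ch)$ therefore lies in degree zero and
equals
\[
\ker\big(e:V_r/fV_{r-1}\to V_{r-1}/fV_{r-2}\big).
\]
This space is dual to $\Sing_r/f\Sing_{r-1}$. So the solutions form the dual
of $\Gamma_r(h,ch)$. Since $k\,ch-j_k\nu=cs_k$, Theorem \ref{thm dim} applies
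and gives \eqref{ferm}. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $a=\lfloor\nu h/p\rfloor$. Then $\E_r^\circ(h,a)\subset\E_r(n-1)$ by
\eqref{res}. By Theorem \ref{thm dim}, the cluster solutions restrict to a
spanning set of functionals on $\Gamma_r(h,a)$. The $p$-hypergeometric
solutions factor through $\sigma_{\m_0}$, where $\m_0$ is the type with
$m_1=r$.

Since $2h<p$, the Cartier image of one of our forms has at most simple poles
along the diagonals. Its coefficient is symmetric, so it has no poles there.
Hence the image of $\sigma_{\m_0}$ is $U_{\m_0}$. Since $rh>p$, the number
$\lceil p/h\rceil\leq r$ is admissible, so there are other types. The span of
the $p$-hypergeometric solutions thus has codimension at least
$\sum_{\m\neq\m_0}\dim U_\m>0$. \qed

\begin{thebibliography}{BMV}

\bibitem[BMV]{BMV} P.\,Belkale, E.\,Mukhin, A.\,Varchenko,
{\it $p$-curvature operators and Satake-type phenomenon for $\mathfrak{sl}_2$
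KZ equations with $\kappa=\pm2$}, arXiv:2508.20270.

\bibitem[CM]{CM} F.\,J.\,Calder\'on-Moreno,
{\it Logarithmic differential operators and logarithmic de Rham complexes
relative to a free divisor}, Ann. Sci. \'Ecole Norm. Sup. {\bf 32} (1999).

\bibitem[ES]{ES} P.\,Etingof, E.\,Stoica,
{\it Unitary representations of rational Cherednik algebras},
Represent. Theory {\bf 13} (2009).

\bibitem[EV]{EV} P.\,Etingof, A.\,Varchenko,
{\it $p$-curvature of periodic pencils of flat connections}, arXiv:2401.05652.

\bibitem[FS]{FS} B.\,Feigin, A.\,Stoyanovsky,
{\it Quasi-particles models for the representations of Lie algebras and
geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem[KR]{KR} A.\,N.\,Kirillov, N.\,Reshetikhin,
{\it The Bethe ansatz and the combinatorics of Young tableaux},
J. Soviet Math. {\bf 41} (1988).

\bibitem[KS]{KS} M.\,Kapranov, V.\,Schechtman,
{\it Shuffle algebras and perverse sheaves}, arXiv:1904.09325.

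\bibitem[O]{O} E.\,Opdam,
{\it Some applications of hypergeometric shift operators},
Invent. Math. {\bf 98} (1989).

\bibitem[S]{S} A.\,Selberg,
{\it Bemerkninger om et multipelt integral}, Norsk Mat. Tidsskr. (1944),
71--78.

\bibitem[SlV]{SlV} A.\,Slinkin, A.\,Varchenko,
{\it Hypergeometric integrals modulo $p$ and Hasse--Witt matrices},
Arnold Math. J. {\bf 7} (2021), 267--311.

\bibitem[SV1]{SV1} V.\,Schechtman, A.\,Varchenko,
{\it Arrangements of hyperplanes and Lie algebra homology},
Invent. Math. {\bf 106} (1991).

\bibitem[SV2]{SV2} V.\,Schechtman, A.\,Varchenko,
{\it Solutions of KZ differential equations modulo $p$},
Ramanujan J. {\bf 48} (2019), 655--683.

\bibitem[TK]{TK} A.\,Tsuchiya, Y.\,Kanie,
{\it Fock space representations of the Virasoro algebra. Intertwining
operators}, Publ. RIMS {\bf 22} (1986).

\bibitem[TS]{TS} M.\,Takahashi, M.\,Suzuki,
{\it One-dimensional anisotropic Heisenberg model at finite temperatures},
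Progr. Theoret. Phys. {\bf 48} (1972).

\bibitem[V1]{V1} A.\,Varchenko,
{\it Hyperelliptic integrals modulo $p$ and Cartier--Manin matrices},
Pure Appl. Math. Q. {\bf 16} (2020).

\bibitem[V2]{V2} A.\,Varchenko,
{\it On the number of $p$-hypergeometric solutions of KZ equations},
arXiv:2201.11820.

\bibitem[VV]{VV} A.\,Varchenko, V.\,Vologodsky,
{\it Finding all solutions to the KZ equations in characteristic $p$},
arXiv:2405.05159.

\bibitem[W]{W} R.\,M.\,Wilson,
{\it A diagonal form for the incidence matrices of $t$-subsets vs.\
$k$-subsets}, European J. Combin. {\bf 11} (1990).

\end{thebibliography}

\end{document}
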